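\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title{Center-stable tori by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Eu}{E^u}
\newcommand{\Ec}{E^c}
\newcommand{\Es}{E^s}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\piu}{\pi^u}
\newcommand{\pis}{\pi^s}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\gam}{\gamma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\qandq}{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{addendum}[equation]{Addendum}
\theoremstyle{remark}
\newtheorem*{notation}{\textbf{Notation}}

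\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hammerlindl's theorem that every
weakly partially hyperbolic diffeomorphism of $\bbT^2$ occurs on a
center-stable or center-unstable torus of a strongly partially hyperbolic
diffeomorphism of $\bbT^3$. The original argument depends on a connectedness
theorem announced by Gourmelon and Potrie. Ours uses convex combinations of
functions instead, and is unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Invariant tori tangent to the center-stable or center-unstable bundle play a
special role in three-dimensional partially hyperbolic dynamics. They are
responsible for the first known failure of dynamical coherence with a
one-dimensional center, and the systems which contain them have a
classification of their own \cite{HP19}.

A diffeomorphism $f$ of a closed 3-manifold is \emph{strongly partially
hyperbolic} if it preserves a continuous splitting $\Eu\oplus\Ec\oplus\Es$
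into lines and there is $m\ge1$ such that
\begin{equation}\label{eq:ph}
\|Df^m v^s\|<\|Df^m v^c\|<\|Df^m v^u\|
\qandq
\|Df^m v^s\|<1<\|Df^m v^u\|
\end{equation}
for unit vectors $v^u,v^c,v^s$ in the three bundles at any one point. The
same definition applies over a compact invariant set, and it does not depend
on the metric. A diffeomorphism of $\bbT^2$ is \emph{weakly partially
hyperbolic} if it satisfies the definition with one of $\Eu$ and $\Es$ left
out. An embedded torus is \emph{center-unstable} if it is tangent to
$\Ecu=\Ec\oplus\Eu$, and \emph{center-stable} if it is tangent to
$\Ecs=\Ec\oplus\Es$.

Rodriguez Hertz, Rodriguez Hertz, and Ures built the first such torus, and
the dynamics on it is a linear Anosov map \cite{RHRHU16}. Hammerlindl then
considered which other maps can appear, and stated the following answer
\cite[Theorem 1.1]{Ham16}. We include the degree of smoothness in the
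statement.

\begin{thm}\label{thm:main}
Let $g$ be a weakly partially hyperbolic $C^k$ diffeomorphism of $\bbT^2$,
where $1\le k\le\infty$. Then there are a strongly partially hyperbolic
$C^k$ diffeomorphism $f$ of $\bbT^3$ and an embedding $i:\bbT^2\to\bbT^3$
with $f\circ i=i\circ g$. The torus $i(\bbT^2)$ is center-unstable if the
splitting of $g$ is $\Eu\oplus\Ec$, and center-stable if it is
$\Ec\oplus\Es$.
\end{thm}

The construction also yields the local form of the result
\cite[Theorem 1.2]{Ham16}. Write $\bbT^3=\bbT^2\times S^1$ with
$S^1=\bbR/\bbZ$, and let $A$ be the linear automorphism homotopic to $g$.

\begin{addendum}\label{add:local}
Given $0<a<\frac12$, one may arrange that $i(x)=(x,0)$ and that
\begin{enumerate}
\item $f(x,t)=(g(x),h(t))$ for $|t|\le a/2$, where $h$ is a circle
diffeomorphism with a hyperbolic fixed point at $0$, and
\item $f(x,t)=(Ax,\pm t)$ for $|t|\ge a$, with the plus sign exactly when
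$g$ preserves the orientation of its center bundle.
\end{enumerate}
\end{addendum}

The proof in \cite{Ham16} joins $g$ to $A$ by a path of diffeomorphisms with
dominated splittings, and runs through this path slowly enough to preserve a
family of cone fields. The existence of the path is a result announced by
Gourmelon and Potrie, and is quoted there without proof. We know of no
published proof, and the abstract of the journal version \cite{Ham18} claims
the realization only for certain derived-from-Anosov maps. The later
constructions in \cite{Ham23} allow more general manifolds, but in dimension
three they start from an Anosov map.

We do not need such a path. In the eigencoordinates of $A$, we look for a
pair of functions, one with non-zero derivative along $\Eu_g$ and the other
along $\Ec_g$. Both conditions are convex, and both survive composition with
$g$. Interpolating linearly between iterates therefore gives an explicit
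conjugacy between the wandering parts of two products, $g\times h$ and
$A\times h$. The map $f$ is these two products glued together. Its invariant
bundles can be written down, and partial hyperbolicity reduces to the
non-vanishing of two derivatives of a single function. There is no
deformation of cone fields, no slope estimate, and no separate case for maps
which reverse the center orientation.

This interpolation is the new step. The shear that we add to it comes from
\cite{RHRHU16}, and the other ingredients are versions of known arguments,
credited where they appear. All of them are proved here. Beyond calculus and
elementary topology of the torus, Theorem~\ref{thm:main} uses only Peano's
existence theorem and Hopf's theorem on turning tangents. We do not prove the
statement of Gourmelon and Potrie, and we do not treat the separate
higher-dimensional examples of \cite{Ham16}.

\medskip

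Section~\ref{sec:glue} gives a criterion for gluing two splittings.
Section~\ref{sec:two} constructs the coordinates on $\bbT^2$.
Theorem~\ref{thm:main} is proved in section~\ref{sec:proof}, and
Addendum~\ref{add:local} in section~\ref{sec:further}.

\section{Splittings from two basins}\label{sec:glue}

The following criterion is essentially that of Bonatti, Parwani, and Potrie
\cite[Section 7]{BPP16}, and the idea goes back to \cite{Man77,FW80}. It is
especially easy in our situation, where each splitting is already given on a
whole basin.

Let $f$ be a diffeomorphism of a closed 3-manifold $M$, let $\Lam_+$ and
$\Lam_-$ be disjoint compact invariant sets, and put
$\Omega=M\setminus(\Lam_+\cup\Lam_-)$. Assume that a compact set
$\Delta\subset\Omega$ meets every orbit in $\Omega$, and that each
neighborhood of $\Lam_\pm$ contains $f^{\pm n}(\Delta)$ for all large $n$.

\begin{lemma}\label{lemma:glue}
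Suppose that, for each sign, $\Eu_\pm\oplus\Ec_\pm\oplus\Es_\pm$ is a
continuous invariant splitting into lines over $\Omega\cup\Lam_\pm$ which is
strongly partially hyperbolic over $\Lam_\pm$. If
\[
\Eu_-\cap\Ecs_+=0 \qandq \Ecu_-\cap\Es_+=0 \quad\text{over }\Delta,
\]
then $f$ is strongly partially hyperbolic, with the given splittings over
$\Lam_+$ and $\Lam_-$.
\end{lemma}

\begin{proof}
Set $(\Eu,\Ecu)=(\Eu_-,\Ecu_-)$ off $\Lam_+$ and
$(\Eu,\Ecu)=(\Eu_+,\Ecu_+)$ on $\Lam_+$. The inequalities \eqref{eq:ph} for
the $+$ splitting persist, with a uniform margin, near $\Lam_+$. So for unit
vectors of this splitting over $\Delta$, the ratios
$\|Df^nv^c\|/\|Df^nv^u\|$ and $\|Df^nv^s\|/\|Df^nv^c\|$ tend uniformly to
zero as $n\to+\infty$. By the transversality over $\Delta$, the angles
between $\Eu_-$ and $\Eu_+$ and between $\Ecu_-$ and $\Ecu_+$ over
$f^n(\Delta)$ also tend uniformly to zero. A point of $\Omega$ close to
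$\Lam_+$ lies in $f^n(\Delta)$ for a large positive $n$, so $\Eu$ and $\Ecu$
are continuous on $M$.

The same argument for $f^{-1}$ extends $\Es_+$ and $\Ecs_+$ to continuous
bundles $\Es$ and $\Ecs$, equal to $\Es_-$ and $\Ecs_-$ on $\Lam_-$. By
invariance, $\Eu\cap\Ecs=\Ecu\cap\Es=0$ everywhere. Thus $\Ec=\Ecu\cap\Ecs$
completes a continuous invariant splitting of $TM$. For some $m$, it
satisfies \eqref{eq:ph} with a uniform margin on a neighborhood of
$\Lam_+\cup\Lam_-$. The number of points of an orbit outside this
neighborhood is uniformly bounded, so \eqref{eq:ph} holds on all of $M$ for
a large multiple of $m$.
\end{proof}

\section{Coordinates on the 2-torus}\label{sec:two}

In this section $g$ is a weakly partially hyperbolic $C^k$ diffeomorphism
with splitting $\Eu\oplus\Ec$. We lift $g$ and its bundles to $\bbR^2$ and
keep their names, so that $g(x+z)=g(x)+Az$ for $z\in\bbZ^2$.

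\begin{prop}\label{prop:family}
The matrix $A$ is hyperbolic. Let $\piu,\pis$ be linear coordinates on
$\bbR^2$ with $\piu A=\sigma\piu$ and $\pis A=\lam\pis$, where
$|\lam|<1<|\sigma|$. There are maps $\phi_r:\bbR^2\to\bbR^2$ for $r\in\bbR$,
jointly $C^k$ in $(r,x)$, such that
\begin{enumerate}
\item $\phi_r-\id$ is $\bbZ^2$-periodic and $\phi_r$ induces a
diffeomorphism of $\bbT^2$,
\item $\phi_r\circ g=A\circ\phi_{r+1}$, and
\item the differential of $\pis\circ\phi_r$ is nowhere zero on $\Ec$.
\end{enumerate}
\end{prop}

We find the two coordinates of $\phi_r$ by studying closed curves which
almost follow the two bundles.

\begin{notation}
Let $X^u$ and $X^c$ be continuous unit vector fields on $\bbR^2$ spanning
$\Eu$ and $\Ec$. An integer translation preserves or reverses each of them,
so they are periodic under $\Gamma=2\bbZ^2$. Put
$\ep=\min|\det(X^u,X^c)|\in(0,1]$, and let $X$ be either field. An
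\emph{$\eta$-path} for $X$ is a piecewise $C^1$ curve $\gam:[0,T]\to\bbR^2$
with $\sup\|\gam'-X(\gam)\|<\eta$. Its \emph{displacement} is
$[\gam]=\gam(T)-\gam(0)$. A \emph{loop} is an $\ep$-path with $T>0$ and
$[\gam]\in\Gamma$.
\end{notation}

The first lemma is known; see \cite[Lemma 4.A.4]{Pot12}. Its growth argument
is that of Brin, Burago, and Ivanov \cite{BBI04}.

\begin{lemma}\label{lemma:hyp}
Each of $X^u$ and $X^c$ has a loop, and no loop has zero displacement. The
matrix $A$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $\gam$ be an integral curve of $X$ with $T\ge1$, and let $z\in\Gamma$.
If $\|[\gam]-z\|$ is less than a small constant $\delta$, depending only on
$X$ and $\ep$, then $t\mapsto\gam(t)+\frac tT(z-[\gam])$ is a loop with
displacement $z$. Peano's theorem gives an integral curve defined on
$[0,\infty)$. Two of its points at integer times are $\delta$-close modulo
$\Gamma$, so loops exist.

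A loop with zero displacement is a locally injective closed curve in the
plane, so it contains a simple closed curve. The one-sided tangents of this
curve make acute angles with $X$. By Hopf's theorem, the tangent of a simple
closed curve has winding number $\pm1$, and hence so does $X$ along the
curve. This is impossible, as $X$ has no zero in $\bbR^2$.

If $A$ is not hyperbolic, then $\|A^n\|=O(n)$. Let $J$ be a compact arc
tangent to $\Eu$. Since $g-A$ is bounded, $g^n(J)$ has diameter $O(n^2)$,
whereas its length grows exponentially. For large $n$, two points of
$g^n(J)$ at distinct integer values of arc length are therefore
$\delta$-close. They yield a loop with zero displacement, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:sign}
After changing the signs of $\piu$ and $\pis$ if necessary, $\piu[\alpha]>0$
for every loop $\alpha$ of $X^u$ and $\pis[\beta]>0$ for every loop $\beta$
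of $X^c$.
\end{lemma}

\begin{proof}
Choose the signs so that the area form $\omega=\piu\wedge\pis$ has
$\omega(X^u,X^c)>0$. Round the corners of $\alpha$ and $\beta$, and view
them as closed $C^1$ curves in $\bbR^2/\Gamma$. By the choice of $\ep$, the
$X^u$ component of $\alpha'$ and the $X^c$ component of $\beta'$ are
positive. For even $n$, the map $g^n$ preserves the orientation of $\Eu$, so
by domination the unit tangent of $g^n\alpha$ approaches $X^u$ uniformly as
$n\to+\infty$. For large even $n$, every crossing of $g^n\alpha$ with
$\beta$ is then positive. Their algebraic intersection number is
non-negative, which means that
\[
0\le\omega(A^n[\alpha],[\beta])
=\sigma^n\,\piu[\alpha]\,\pis[\beta]-\lam^n\,\pis[\alpha]\,\piu[\beta].
\]
Letting $n\to+\infty$ gives $\piu[\alpha]\,\pis[\beta]\ge0$. Neither factor
is zero, because the displacements are non-zero lattice vectors and the
eigenlines of $A$ are irrational. As $\alpha$ and $\beta$ were arbitrary,
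all of the numbers $\piu[\alpha]$ and $\pis[\beta]$ have one sign. If it is
negative, negate both coordinates.
\end{proof}

Let $(E,X,\ell)$ stand for either $(\Eu,X^u,\piu)$ or $(\Ec,X^c,\pis)$. Call
a $C^1$ function $V:\bbR^2\to\bbR$ \emph{adapted} to $E$ if $V-\ell$ is
$\bbZ^2$-periodic and $dV$ is nowhere zero on $E$. Our use of convexity
rests on one observation.
\begin{equation}\label{eq:convex}
\parbox{0.84\textwidth}{\itshape If $V_0-V_1$ is $\Gamma$-periodic, and
$dV_0(X)$ and $dV_1(X)$ are nowhere zero, then they have the same sign.}
\end{equation}
Indeed, each has constant sign, and they agree at a maximum of $V_0-V_1$. In
particular, a convex combination of adapted functions is adapted.

The next lemma is a case of the theory of Schwartzman, Sullivan, and Fried
\cite{Sch57,Sul76,Fri82}. We prove it with a supremum over paths, as is done
for time functions of cone fields \cite{FS12}. The field $X$ need not be
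uniquely integrable.

\begin{lemma}\label{lemma:adapted}
Each of $\Eu$ and $\Ec$ has a smooth adapted function.
\end{lemma}

\begin{proof}
We claim that there are $c,C>0$ such that
\begin{equation}\label{eq:drift}
\ell[\gam]\ge cT-C
\quad\text{for every $\tfrac\ep2$-path $\gam:[0,T]\to\bbR^2$.}
\end{equation}
Fix a large integer $q$. Move each point $\gam(j/q)$ to a nearest point of
the grid $q^{-2}\Gamma$, and join consecutive points by segments, each
traversed in time $1/q$. The rounding changes velocities by $O(1/q)$ and $X$
is uniformly continuous, so $q$ can be chosen independently of $\gam$ to
make this polygon an $\ep$-path. The grid has $q^4$ points modulo $\Gamma$.
Hence any $q^4$ consecutive edges contain a loop. Cut out such a loop,
rejoin the two remaining pieces by a translation in $\Gamma$, and repeat
until fewer than $q^4$ edges are left. At least $T/q^3-1$ loops are removed.
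Their displacements lie in a fixed finite subset of $\Gamma$, so by
Lemma~\ref{lemma:sign} the values of $\ell$ on them have a uniform positive
lower bound. The sum of these displacements differs from $[\gam]$ by a
bounded amount, and \eqref{eq:drift} follows.

Now define
\[
W(x)=\sup\bigl\{\ell(\gam(0))+cT \;:\;
\gam:[0,T]\to\bbR^2\text{ is an $\tfrac\ep2$-path ending at }x\bigr\}.
\]
By \eqref{eq:drift}, $\ell\le W\le\ell+C$. The difference $W-\ell$ is
$\Gamma$-periodic, and $W$ is lower semicontinuous because small translates
of an $\frac\ep2$-path are $\frac\ep2$-paths. Appending a short segment to a
path shows that, for some $\delta>0$,
\[
W\bigl(x-y+tX(x)\bigr)\ge W(x-y)+ct
\quad\text{whenever }\|y\|\le\delta\text{ and }0\le t\le\delta.
\]
Integrate in $y$ against a smooth probability density supported in
$\|y\|\le\delta$. The resulting convolution $V$ is smooth, $V-\ell$ is
$\Gamma$-periodic, and $dV(X)\ge c$. Finally, $E$ is $\bbZ^2$-periodic, so
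\eqref{eq:convex} applies to the four functions $V(x+z)-\ell(z)$ with
$z\in\{0,1\}^2$. Their average is adapted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
The signs of $\piu$ and $\pis$ do not affect the statement. Let $U$ and $S$
be smooth functions adapted to $\Eu$ and $\Ec$. For every $n\in\bbZ$, the
functions $\sigma^{-n}U\circ g^n$ and $\lam^{-n}S\circ g^n$ are again
adapted. Take a smooth $\rho\ge0$ with compact support and
$\sum_{n}\rho(r-n)=1$, and set
\[
U_r=\sum_{n\in\bbZ}\rho(r-n)\,\sigma^{-n}\,U\circ g^n
\qandq
S_r=\sum_{n\in\bbZ}\rho(r-n)\,\lam^{-n}\,S\circ g^n.
\]
These are adapted by convexity, and shifting the index gives
$U_r\circ g=\sigma U_{r+1}$ and $S_r\circ g=\lam S_{r+1}$.

For $r\in[0,1]$, the lines $\ker dU_r$ are uniformly transverse to $\Eu$. By
domination, the lines $\ker dU_{r+N}=Dg^{-N}(\ker dU_r)$ converge uniformly
to $\Ec$ as $N\to+\infty$. The lines $\ker dS_r$ are uniformly transverse to
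$\Ec$. We may thus fix $N$ so that $dU_{r+N}$ and $dS_r$ are everywhere
independent for all $r\in[0,1]$. In the coordinates $(\piu,\pis)$, define
\[
\phi_r=(U_{r+N},\,S_r)\qquad(r\in\bbR).
\]
Items (2) and (3) hold, and $\phi_r-\id$ is $\bbZ^2$-periodic. For
$r\in[0,1]$, the map induced on $\bbT^2$ is a local diffeomorphism homotopic
to the identity. It is therefore a covering of degree one, that is, a
diffeomorphism. Item (2) extends this to every $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Passing to inverses exchanges the two cases of the theorem, so assume that
$g$ has a splitting $\Eu_g\oplus\Ec_g$. We use the notation of
Proposition~\ref{prop:family}. In outline, a circle map $h$ contracts an
interval $I$ towards $0$. The map $f$ is a copy of $g\times h$ over $I$ and
a copy of $A\times h$ over $S^1\setminus\{0\}$, and the family $\phi_r$
identifies the two copies where they overlap.

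Fix $0<a<\frac12$ and let $I=(-a,a)\subset S^1$. Choose $0<\mu<1$ with
$\mu<\|Dg\,v\|$ for all unit vectors $v$. Let $w$ be a smooth odd function
on $S^1$ which is positive on $(0,a)$, vanishes outside $I$, and has
$w'(0)=-\log\mu$. Let $h$ be the time-one map of $\dot t=-w(t)$, multiplied
by $\sign\lam$. Then $|h'(0)|=\mu$, and $|h'|=1$ outside $I$. On
$I\setminus\{0\}$, define
\[
\tau(t)=\int_{a/2}^{|t|}\frac{d\xi}{w(\xi)}
\qandq
\kappa(t)=\sign(t)\,|\lam|^{-\tau(t)}.
\]
Then $\tau\circ h=\tau-1$ and $\kappa\circ h=\lam\kappa$, and $\kappa'$ is
nowhere zero. Put
\begin{gather*}
G=g\times h,\qquad F=A\times h,\qquad
\Lam_+=\bbT^2\times\{0\},\qquad \Lam_-=\bbT^2\times(S^1\setminus I),\\
\Omega=\bbT^2\times(I\setminus\{0\}),\qquad
\Delta=\bbT^2\times\tau^{-1}([0,1]).
\end{gather*}

Let $e$ be the vector with $\piu(e)=0$ and $\pis(e)=1$. For a constant $K$,
define a diffeomorphism of $\Omega$ by
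\[
\Phi(x,t)=\bigl(\phi_{\tau(t)}(x)+K\kappa(t)\,e,\ t\bigr).
\]
Since $\phi_{\tau-1}\circ g=A\circ\phi_\tau$ and $Ae=\lam e$, we have
\begin{equation}\label{eq:conj}
\Phi\circ G=F\circ\Phi .
\end{equation}
Consider the function $\Sigma(x,t)=\pis\phi_{\tau(t)}(x)+K\kappa(t)$, whose
differential is well defined on $\Omega$. As $\Delta$ is compact and
$\kappa'\ne0$, we may fix $K$ so large that $\partial_t\Sigma\neq0$ on
$\Delta$. Together with item (3) of Proposition~\ref{prop:family}, this
gives
\begin{equation}\label{eq:trans}
d\Sigma\text{ is nowhere zero on $\Ec_g$ and nowhere zero on
$\bbR\partial_t$, over }\Delta.
\end{equation}

Take a smooth function $\chi$ on $I$ which equals $0$ near $0$ and equals
$1$ near $\pm a$. Then
\[
\Psi(x,t)=\bigl(\phi_{\chi(t)\tau(t)}(x)+K\chi(t)\kappa(t)\,e,\ t\bigr)
\]
is a $C^k$ diffeomorphism of $\bbT^2\times I$, where the products
$\chi\tau$ and $\chi\kappa$ are taken to be zero at $t=0$. It preserves the
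coordinate $t$ and equals $\Phi$ for $t$ near $\pm a$. Define
\[
f=\begin{cases}
\Psi\circ G\circ\Psi^{-1}&\text{on }\bbT^2\times I,\\
F&\text{on }\Lam_-.
\end{cases}
\]
By \eqref{eq:conj}, $f=F$ on a neighborhood of $\Lam_-$, so $f$ is a $C^k$
diffeomorphism of $\bbT^3$. The embedding $i(x)=\Psi(x,0)$ has image
$\Lam_+$ and satisfies $f\circ i=i\circ g$.

It remains to apply Lemma~\ref{lemma:glue}. Since $f$ acts by $h$ in the
coordinate $t$, the sets $\Lam_\pm$ and $\Delta$ are as that lemma requires.
The map $\Psi$ conjugates $G$ to $f$ on $\Omega\cup\Lam_+$. The map
$\Theta=\Psi\circ\Phi^{-1}$ is the identity near $\Lam_-$, so it extends by
the identity to $\Omega\cup\Lam_-$, where it conjugates $F$ to $f$. We
transport the splittings of the two products:
\begin{align*}
(\Eu_+,\Ec_+,\Es_+)&=D\Psi\,(\Eu_g,\ \Ec_g,\ \bbR\partial_t),\\
(\Eu_-,\Ec_-,\Es_-)&=D\Theta\,(\Eu_A,\ \bbR\partial_t,\ \Es_A).
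\end{align*}
The first is strongly partially hyperbolic over $\Lam_+$ by the choice of
$\mu$. The second is strongly partially hyperbolic over $\Lam_-$ because
$|\lam|<|h'|=1<|\sigma|$ there. Pulled back by $\Psi$, the four bundles in
the lemma become
\[
\Es_+=\bbR\partial_t,\qquad
\Ecs_+=\Ec_g\oplus\bbR\partial_t,\qquad
\Ecu_-=\ker d\Sigma,\qquad
\Eu_-=\ker d\Sigma\cap\ker dt.
\]
The two transversality conditions are therefore exactly \eqref{eq:trans}.
Hence $f$ is strongly partially hyperbolic, and over $\Lam_+$ its bundle
$\Ecu$ is $D\Psi(\Eu_g\oplus\Ec_g)$, the tangent bundle of $i(\bbT^2)$.
\qed

\section{The local construction}\label{sec:further}

The only properties of $\Psi$ used above are that it is a $C^k$
diffeomorphism of $\bbT^2\times I$, preserves $t$, and equals $\Phi$ near
the two ends. This freedom lets us straighten the embedding.

\begin{proof}[Proof of Addendum~\ref{add:local}]
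First suppose that $g$ has a splitting $\Eu\oplus\Ec$. Choose $0<b<b'<a$
with $|h(b)|>a/2$, and take $\chi=0$ on $[-b',b']$, so that
$\Psi=\phi_0\times\id$ there. A diffeomorphism of $\bbT^2$ homotopic to the
identity is isotopic to the identity \cite{EE69}; for finite $k$, apply this
to a smooth approximation. Inserting a $C^k$ isotopy from $\phi_0$ to the
identity in the bands $b\le|t|\le b'$, we may assume that $\Psi=\id$ for
$|t|\le b$. Then $i(x)=(x,0)$, and both $f=G$ and $f^{-1}=G^{-1}$ hold for
$|t|\le a/2$. For $|t|\ge a$, we have $f(x,t)=(Ax,\sign(\lam)\,t)$.

The form $dS$ orients $\Ec_g$. By \eqref{eq:convex}, $\lam^{-1}d(S\circ g)$
gives the same orientation. So $g$ preserves it exactly when $\lam>0$. The
case of a splitting $\Ec\oplus\Es$ follows by taking inverses.
\end{proof}

In item (1), \cite[Theorem 1.2]{Ham16} prints $t$ in place of $h(t)$. The
transverse direction has to be contracted or expanded, as it is in the
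construction given there.

When the sign in item (2) is positive, $f$ and its splitting agree with
those of $A\times\id$ outside one band. The construction can then be carried
out in several disjoint bands, with a different map homotopic to $A$ in
each. This recovers \cite[Corollary 1.3]{Ham16}.

\end{document}
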